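\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\textbf{Thermal Zipping and the Tachyon Mass in Intersecting $Dp$-Branes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The tachyon on intersecting $D$-branes has been proposed as the holographic image of the BCS instability. Its transition temperature has so far been found numerically, from the one-loop self-energy on straight branes. We show that the dominant thermal effect is a tadpole that those calculations omit. The gas of stretched strings bends the branes and lowers the angle at which they cross. Resumming this effect for two stacks of $Dp$-branes with $p=1,2,3$, asymptotic slope $q$ and weak 't~Hooft coupling $\lambda$, we obtain the tachyon mass in closed form, $m^2=-\sqrt{q^2-\lambda c_pT^{p+1}}$, with explicit constants $c_p$. The instability ends when the branes zip together along a segment. For two $D1$-branes this happens at $T_c\simeq q/(\sqrt{8\pi}\,g)$, parametrically below the earlier value $T_c\sim q^{3/2}/g^2$. A pressure balance fixes $T_c$ at any coupling. We use it to obtain corrections for $D1$- and $D3$-branes and the strong coupling value for $D3$-branes, which we confirm with a probe brane. We also compute the effective potential for reconnection at leading order.
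\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

Holography turns the pairing instability of a strongly coupled Fermi system into a question about branes. In the model of \cite{KRSSS}, a finite density makes two flavour branes cross, and the open string tachyon at the crossing plays the role of the Cooper pair. At small angles this tachyon is described by Yang-Mills theory. The background is an adjoint scalar $\phi=qx$, the mass-squared is $-q$, and condensation reconnects the branes \cite{HN}. A superconductor has a transition temperature, so one wants to know when heating removes the tachyon.

Chowdhury, Sarkar and Sathiapalan studied this for two $D1$-branes in flat space \cite{CSS}. They computed the one-particle-irreducible (1PI) two-point function about $\phi=qx$ and found numerically that the mass-squared changes sign at $T_c\approx q^{3/2}/g^2$. The calculation was extended to $D2$- and $D3$-branes in \cite{SCS}, again with a numerical transition temperature. The amplitudes for stacks were obtained in \cite{SS}. An analytic result and the effective potential were left open.

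All three works keep the branes straight. However, $D$-branes attract each other at finite temperature \cite{AMS,TY,Kir}, so $\phi=qx$ no longer solves the equations of motion. The tadpole of $\phi$ is attached to the tachyon by a massless propagator. We find that it exceeds the 1PI diagrams by a positive power of $T^2/q$ and has to be resummed.

We consider stacks of $N_1$ and $N_2$ $Dp$-branes, with $p=1,2,3$, and write
\be
N=N_1+N_2,\qquad \nu=N_1N_2,\qquad \lambda=g^2N .
\ee
The parameter $q$ is the slope far from the intersection, which is the slope that a boundary condition can fix. At weak coupling we derive
\be\label{main}
m^2=-\sqrt{q^2-\lambda c_pT^{p+1}}\,,\qquad
c_1=4\pi,\quad c_2=\frac{14\zeta(3)}{\pi},\quad c_3=\frac{\pi^2}{3}.
\ee
Once the square root has vanished, the branes coincide along a segment on which $SU(N)$ is restored. At any coupling the onset of this zipped phase is given by
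\be\label{mainTc}
\lambda\,\Delta P(T_c)=\nu q^2 ,
\ee
where $\Delta P$ is the pressure of the $SU(N)$ plasma minus that of the separated stacks. The mechanism has analogues in the zippers of cosmic strings \cite{BK} and the unzipping of DNA by a force \cite{DNA}. To our knowledge its role in the present problem has not been noticed.

The two results rest on different footings. Equation (\ref{main}) is the leading term of a controlled expansion, whose errors we estimate by thermal power counting. It holds outside a window around $T_c$ that shrinks to zero with the coupling. Equation (\ref{mainTc}) is a thermodynamic statement and does not use perturbation theory.

The paper is organized as follows. Section \ref{spectrum} gives the fluctuation operators for an arbitrary brane profile. Section \ref{warm} solves a model with one scalar. In section \ref{oneloop} we compute the one-loop free energy and the tadpole of the full theory. Section \ref{uvir} treats the ultraviolet and infrared regions and estimates the other diagrams. Section \ref{results} contains the mass, the transition temperature and the effective potential. Two short computations are placed in appendices.

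\section{Tree-level spectrum}\label{spectrum}

We use maximally supersymmetric $SU(N)$ Yang-Mills theory in $p+1$ dimensions, normalized as in \cite{CSS}. The bosonic part of the Euclidean action is
\be
S=\frac1{g^2}\int d^{p+1}x\;\tr\Big[\tfrac12F_{\mu\nu}^2+(D_\mu\Phi_I)^2-\tfrac12[\Phi_I,\Phi_J]^2\Big].
\ee
Two stacks with a separation that depends on one coordinate $x$ are described by
\be
\Phi_1=\frac{\phi(x)}{N}\,{\rm diag}\big(N_2\mathbf 1_{N_1},\,-N_1\mathbf 1_{N_2}\big).
\ee
The classical free energy is $(\nu/\lambda)\int dx\,\phi'^2$. All free energies are per unit volume of the other $p-1$ spatial directions. For $SU(2)$ we have $\nu=1$, $\lambda=2g^2$ and $\phi=\Phi^3_1$.

At quadratic order only the $\nu$ complex off-diagonal multiplets couple to $\phi$. In ten-dimensional language the background has a single component of field strength, equal to $\phi'$. In the background Feynman gauge it enters through the usual spin coupling. The bosonic operators, and the square of the Dirac operator, are therefore
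\be\label{hs}
\omega^2+\mathbf k^2+h_s,\qquad h_s=-\partial_x^2+\phi^2+s\phi' .
\ee
Here $\omega$ is the Matsubara frequency and $\mathbf k$ is the momentum along the other $p-1$ directions.

Eight components of the ten-dimensional vector have $s=0$, and the ghosts cancel two of them. The two combinations of $A_x$ and $\Phi_1$ have $s=\pm2$. The sixteen fermion components split equally between $s=\pm1$, and squaring the Dirac operator halves their weight. The weights of $\Tr\ln$ in the one-loop action are thus
\be\label{weights}
n_0=6,\qquad n_{\pm2}=1,\qquad n_{\pm1}=-4 .
\ee
For $\phi=qx$ the eigenvalues of $h_s$ are $(2n+1+s)q$, with $n\ge0$. The only negative one is $-q$, with $s=-2$ and wave function $e^{-qx^2/2}$. This is the tachyon of \cite{HN}.

\section{A warm up exercise with one scalar}\label{warm}

Take $SU(2)$, keep only $\Phi\equiv\Phi_1$ and $A_x$, and represent the thermal effects by a gauge invariant potential:
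\be\label{model}
F=\int dx\Big[\frac1\lambda\,(D_x\Phi^a)^2+v(|\Phi|)\Big].
\ee
In this section $v(\phi)$ is smooth and even, and it increases with $|\phi|$ from $v(0)<0$ to $v(\infty)=0$.

A diagonal background obeys $2\phi''=\lambda v'(\phi)$. If its slope at infinity is $q$, the first integral is
\be\label{first}
\phi'^2=q^2+\lambda v(\phi).
\ee
The branes therefore cross with slope $q_0$, where
\be\label{q0model}
q_0^2=q^2-\lambda|v(0)| .
\ee
When the right side is negative there is no crossing solution.

Now perturb a crossing solution by $\Phi^1=\chi$ and $A^2_x=A$. The pair $(\Phi^2,A^1_x)$ behaves in the same way. Using $\lambda v'/2\phi=\phi''/\phi$, the second variation of $\lambda F$ is
\be\label{Q}
Q=\int dx\Big[(\chi'+\phi A)^2-2\phi'A\chi+\frac{\phi''}{\phi}\chi^2\Big].
\ee
The last term is the thermal mass of $\chi$. One might hope to make $Q$ positive by making this mass large, but that is impossible. For $x\ne0$ the integrand of (\ref{Q}) equals
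\be\label{square}
\frac{u^2}{\phi^2}+\Big(\frac{\phi'}{\phi}\chi^2\Big)',\qquad u=\phi\chi'-\phi'\chi+\phi^2A .
\ee
If $\chi(0)=0$, the total derivative integrates to zero and $Q\geq0$. So there is at most one negative mode. Next take $\chi=1$ and $A=0$ on $|x|\le a$. Outside this interval let $\chi$ fall to zero, and choose $A$ so that $u=0$. Then
\be
Q=\int_{-a}^{a}\frac{\phi''}{\phi}\,dx-\frac{2\phi'(a)}{\phi(a)}=-\frac2a+O(a),
\ee
which is negative for small $a$. Hence in this model \emph{every crossing with $q_0>0$ has exactly one complex tachyon, whatever the thermal mass}. The tachyon can disappear only through $q_0\to0$.

We will also need the eigenvalue for a small thermal mass $M$, defined by $\phi''\simeq M^2\phi$ near the origin. The gauge modes $(\chi,A)=(\phi\alpha,-\alpha')$ are null vectors of $Q$, and the modes orthogonal to them obey $A'+\phi\chi=0$. Adding $\int(A'+\phi\chi)^2$ to $Q$ therefore leaves the negative eigenvalue unchanged. The resulting operator on $(A,\chi)$ is
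\be
\begin{pmatrix}h_0&-2\phi'\\-2\phi'&h_0+M^2\end{pmatrix},\qquad \phi=q_0x+\tfrac16M^2q_0x^3+\cdots .
\ee
At $M=0$ the lowest mode is $A=\chi\propto e^{-q_0x^2/2}$, for which $\langle x^2\rangle=1/2q_0$ and $\langle x^4\rangle=3/4q_0^2$. First order perturbation theory gives
\be\label{M4}
m^2=-q_0+M^2\Big\langle\tfrac13q_0^2x^4-q_0x^2+\tfrac12\Big\rangle+\cdots=-q_0+\frac{M^2}{4}+O\Big(\frac{M^4}{q_0}\Big).
\ee

\section{Intersecting $Dp$-branes at finite temperature}\label{oneloop}

We return to the full theory and assume $T\ge\sqrt q$ from now on. A local potential is not a valid description in the core $|x|\lesssim q_0^{-1/2}$, where the tachyon lives. We therefore treat the core and the outer region separately and match them. The small parameter will be
\be\label{delta}
\delta=\frac{\lambda T}{q_0}\int_{\sqrt{q_0}}^{2\pi T}dk\,k^{p-3}\;\sim\;
\frac{\lambda T}{q_0^{3/2}},\qquad \frac{\lambda T}{q_0}\ln\frac{2\pi T}{\sqrt{q_0}},\qquad\frac{\lambda T^2}{q_0}
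\ee
for $p=1,2,3$ respectively. As before $q_0=\phi'(0)$.

From (\ref{hs}) and (\ref{weights}), the $\phi$-dependent part of the one-loop free energy is
\be\label{F1}
F_1=-\nu\int_0^\infty\frac{d\sigma}{\sigma}\,(4\pi\sigma)^{-\frac{p-1}2}\sum_s n_s\,\theta_s(\sigma)\,\Tr e^{-\sigma h_s}.
\ee
Here $\theta_s=T\sum_\omega e^{-\sigma\omega^2}$ is the bosonic sum $\theta_B$ for even $s$ and the fermionic sum $\theta_F$ for odd $s$. We write $\Theta=\theta_B-\theta_F$. Appendix \ref{mats} shows that
\be\label{thetabounds}
0<\Theta\le T,\qquad \theta_B\le T+(4\pi\sigma)^{-1/2}.
\ee

\subsection{The outer region}\label{outer}

For $|\phi|\gg\sqrt{q_0}$ we use the gradient expansion
\be
\Tr e^{-\sigma(-\partial_x^2+W)}=\int\frac{dx}{\sqrt{4\pi\sigma}}\;e^{-\sigma W}\Big[1-\frac{\sigma^3}{12}W'^2+\cdots\Big]
\ee
with $W=\phi^2+s\phi'$. Terms odd in $s$ cancel. The sums $\sum n_s$ and $\sum n_ss^2$ both equal $8$ for the bosons and $-8$ for the fermions. Hence $F_1=\nu\int dx\,[v(\phi)+Z(\phi)\phi'^2+\cdots]$, with
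\begin{align}
v(\phi)&=-8\int\frac{d\sigma}{\sigma}(4\pi\sigma)^{-p/2}\,\Theta\,e^{-\sigma\phi^2},\label{v}\\
Z(\phi)&=-8\int d\sigma\,(4\pi\sigma)^{-p/2}\,\Theta\,e^{-\sigma\phi^2}\Big(\frac\sigma2-\frac{\sigma^2\phi^2}3\Big).
\end{align}
The function $v$ is the familiar thermal potential between branes \cite{TY,Kir}. It increases with $|\phi|$ and vanishes exponentially at infinity. From appendix \ref{mats}, $v(0)=-c_pT^{p+1}$ with $c_p$ as in (\ref{main}), and for $|\phi|\ll T$
\be\label{vsmall}
v(\phi)-v(0)\simeq 8T|\phi|,\qquad\frac{2T}{\pi}\phi^2\ln\frac{T^2}{\phi^2},\qquad T^2\phi^2\qquad(p=1,2,3).
\ee

The bound $\Theta\le T$ gives $|Z|\le{\rm const}\cdot T|\phi|^{p-4}$, so $\lambda Z=O(\delta)$ throughout the outer region. The first integral of the equation of motion is then
\be\label{outerint}
\phi'^2\,[1+O(\delta)]=q^2+\lambda v(\phi).
\ee
The higher terms in the gradient expansion carry further powers of $\phi'/\phi^2$, $\phi''/\phi^3$ and so on. These ratios are small on the solution found below. For example, (\ref{vsmall}) gives $\phi'^2\lesssim q_0^2+\delta\,q_0\phi^2$ for $|\phi|\ge\sqrt{q_0}$.

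\subsection{The tadpole in the core}\label{tadpole}

Define $J(x)=\nu^{-1}\delta F_1/\delta\phi(x)$. The equation of motion is $2\phi''=\lambda J$, or
\be\label{eom}
(\phi'^2)'=\lambda\,\phi'J .
\ee
Varying (\ref{F1}) gives
\be
J(x)=\int d\sigma\,(4\pi\sigma)^{-\frac{p-1}2}\sum_sn_s\theta_s\,(2\phi-s\,\partial_x)K_s(x),
\ee
where $K_s(x)=\langle x|e^{-\sigma h_s}|x\rangle$. For the linear profile $\phi=q_0x$ this can be evaluated exactly. With $z=q_0\sigma$, Mehler's formula reads
\be
K_s(x)=e^{-sz}\sqrt{\frac{q_0}{2\pi\sinh2z}}\;e^{-q_0x^2\tanh z},
\ee
and therefore
\be
\int_0^\infty dx\,(2q_0x-s\,\partial_x)K_s=(\coth z+s)\,e^{-sz}\sqrt{\frac{q_0}{2\pi\sinh2z}} .
\ee
The sums over $s$ are
\begin{align}
\text{bosons:}&\quad (6+2\cosh2z)\coth z-4\sinh2z=8\coth z-2\sinh2z,\\
\text{fermions:}&\quad-8\coth z\cosh z+8\sinh z=-8/\sinh z .
\end{align}
The integrated tadpole is thus
\be\label{P}
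\mathcal P\equiv q_0\int_0^\infty J\,dx=8\int_0^\infty\frac{d\sigma}\sigma(4\pi\sigma)^{-p/2}\big[\theta_B\,B(z)-\theta_F\,G(z)\big],
\ee
where
\be
B=z\sqrt{\frac{2z}{\sinh2z}}\Big(\coth z-\tfrac14\sinh2z\Big),\qquad
G=\sqrt{\frac{2z}{\sinh2z}}\;\frac z{\sinh z}.
\ee

\section{Ultraviolet and infrared behaviour}\label{uvir}

\subsection{Finiteness and size of the tadpole}

At small $z$,
\be
G=1-\tfrac12z^2+O(z^4),\qquad B-G=-\tfrac38z^4+O(z^6).
\ee
Since $\Theta$ vanishes exponentially as $\sigma\to0$, the integral (\ref{P}) is ultraviolet finite. Subtracting $-v(0)$ from it gives
\be
\mathcal P-c_pT^{p+1}=8\int\frac{d\sigma}\sigma(4\pi\sigma)^{-p/2}\big[\Theta\,(G-1)+\theta_B\,(B-G)\big].
\ee
In the first term we use $\Theta\le T$ and $|G-1|\le{\rm const}\cdot\min(z^2,1)$, which bound it by a constant times $Tq_0^{p/2}$. By (\ref{thetabounds}) and $T\ge\sqrt{q_0}$, the range $z<1$ of the second term obeys the same bound.

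For $z>1$ we have $B-G=z^{3/2}[-\frac14e^z+O(e^{-z})]$. The growing exponential is the tachyon in the loop. For $\omega\neq0$ it is overcome by $e^{-\sigma\omega^2}$, because $\omega^2\ge4\pi^2q_0$. For $\omega=0$ it is defined, as usual, by continuation in the eigenvalue. It then gives a pure number times $Tq_0^{p/2}$, which is complex for $p>1$. Altogether
\be\label{Pest}
\mathcal P=c_pT^{p+1}+O\big(Tq_0^{p/2}\big).
\ee

\subsection{The remaining diagrams}\label{rest}

Once the background solves (\ref{eom}), only the 1PI diagrams are left. These are the diagrams of \cite{CSS,SCS,SS}, now taken at slope $q_0$. Their external momenta are of order $\sqrt{q_0}$. Loop momenta $k\gg T$ cancel between bosons and fermions. For $\sqrt{q_0}\lesssim k\lesssim T$ the bosonic occupation number is of order $T/k$, so
\be\label{Sigma}
\Sigma\sim\lambda\int\frac{d^pk}{k}\,\frac Tk=O(\delta\,q_0).
\ee
For $p=1$ this is the behaviour $g^2T/\sqrt q$ found in \cite{CSS}. Each additional loop in this range costs at most another factor of $\delta$.

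Because the tadpole is large, its own corrections must be checked. The two-loop pressure from momenta of order $T$ is of order $\nu\lambda T^{2p-2}$. It changes $q_0^2$ by $\lambda^2T^{2p-2}\lesssim\delta^2q_0^2$, which is negligible.

\subsection{Infrared problem}\label{ir}

Only static block-diagonal fields can have momenta far below $\sqrt{q_0}$. The tachyon sees them as slowly varying backgrounds. A shift of $\phi$ just moves the intersection. Spatial gauge potentials act through their field strengths, whose effect is again of relative order $\delta$. A separation $b$ along one of the other scalars, or along $A_\tau$, adds $b^2$ to every $h_s$ and hence to $m^2$.

The variance of $b$ from these modes is of order $\lambda T\int^{\sqrt{q_0}}d^pk/k^2$. For $p=3$ this converges and is at most $O(\delta q_0)$. For $p=2$ the logarithm is cut off at the width of the region in which the potential $v$ pins $b$, and the same estimate holds.

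For $p=1$ the pinning must be computed. At temperatures of order $T_c$, the free energy cost of a separation $b$ follows from (\ref{vsmall}):
\be\label{pin}
\nu\int dx\Big[v\big(\sqrt{\phi^2+b^2}\,\big)-v(\phi)\Big]\simeq\frac{\nu b^2}2\int dx\,\frac{v'(\phi)}\phi\simeq\frac{8\nu T b^2}{q_0}\ln\frac1\delta .
\ee
The logarithm comes from $\sqrt{q_0}\ll|\phi|\ll q_0^2/\lambda T$. In this range the slope is $q_0$ and the gradient energy keeps $b$ constant. There are eight components of $b$, so
\be\label{b2}
\langle b^2\rangle\simeq\frac{q_0}{2\nu\ln(1/\delta)} .
\ee
For stacks, the matrix-valued separations inside each stack add a variance of order $(\lambda T)^{2/3}=\delta^{2/3}q_0$.

Thus for $p=1$ the error is $O(\delta)$ when the branes meet exactly, as assumed in \cite{CSS}. Averaging over the separation adds a relative correction that also tends to zero, but only logarithmically. The well in (\ref{pin}) has a finite depth of order $\nu T^3/q$. In discussing the $D1$ tachyon we therefore take the branes to be long, but not exponentially long in $T^2/q$.

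\section{Effective tachyon mass and transition temperature}\label{results}

\subsection{The mass}

We match the two regions at a point $X$ that is a large fixed multiple of $q_0^{-1/2}$. Integrate (\ref{eom}) from $0$ to $X$, evaluating $J$ on the linear profile. The part of (\ref{P}) that lies beyond $X$ is given by the expansion of section \ref{outer},
\be
q_0\int_X^\infty J\,dx=-v(q_0X)+O(Tq_0^{p/2}).
\ee
With (\ref{Pest}), and since $\lambda Tq_0^{p/2}\lesssim\delta q_0^2$, we obtain
\be\label{inner}
\phi'(X)^2=q_0^2+\lambda\big[c_pT^{p+1}+v(q_0X)\big]+O(\delta q_0^2).
\ee
By (\ref{vsmall}) the term in brackets contributes only $O(\delta q_0^2)$. The profile is therefore linear across the core up to relative order $\delta$, which justifies the use of the linear profile in $J$. Comparing (\ref{inner}) with (\ref{outerint}) at $x=X$ gives
\be\label{gap}
q_0^2\,[1+O(\delta)]=q^2-\lambda c_pT^{p+1}.
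\ee

The tachyon is localized in the core. Its mass-squared is $-q_0$, up to the $O(\delta q_0)$ effects of the curvature of the profile and of (\ref{Sigma}). Hence
\be\label{mass}
\boxed{\;m^2=-q\sqrt{1-(T/T_0)^{p+1}}\;\big[1+O(\delta)\big],\qquad T_0=\Big(\frac{q^2}{\lambda c_p}\Big)^{\frac1{p+1}}\;}
\ee
For $p=1$ the fluctuations of section \ref{ir} are to be added if the separation is averaged over.

The expansion is controlled by the dimensionless coupling $\hat\lambda=\lambda q^{(p-3)/2}$. The following table gives $\delta$ at fixed $T/T_0<1$, and the value of $1-T/T_0$ at which $\delta$ reaches order one. Logarithms are omitted for $p=2$.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}\hline
$p$&$T_0$&$\delta$&width of the window\\\hline
1&$q/\sqrt{4\pi\lambda}$&$\hat\lambda^{1/2}$&$\hat\lambda^{2/3}$\\
2&$\big(\pi q^2/14\zeta(3)\lambda\big)^{1/3}$&$\hat\lambda^{2/3}$&$\hat\lambda^{4/3}$\\
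3&$\big(3q^2/\pi^2\lambda\big)^{1/4}$&$\hat\lambda^{1/2}$&$\hat\lambda$\\\hline
\end{tabular}
\end{center}

To first order in $\lambda$, (\ref{mass}) gives a shift $\lambda c_pT^{p+1}/2q$. This is the tadpole diagram. For $T\gg\sqrt q$ it exceeds (\ref{Sigma}) by a factor of order $T/\sqrt q$ for $p=1$, and of order $T^2/q$ for $p=2,3$, up to a logarithm.

Balancing (\ref{Sigma}) alone against $q$, as was done in \cite{CSS,SCS}, amounts to setting $\delta\sim1$ with $q_0=q$. The temperature so obtained exceeds $T_0$ by factors of order $\hat\lambda^{-1/2}$, $\hat\lambda^{-2/3}$ and $\hat\lambda^{-1/4}$ for $p=1,2,3$. At that temperature the crossing background has long ceased to exist. If the parameter of those papers is instead read as $q_0$, their temperature marks the edge of the window in which the loop expansion fails.

For $D3$-branes we can go one order further. The only effect of order $\delta$ on the static tachyon is the scalar thermal mass $M^2=\lambda T^2$ from (\ref{vsmall}). The magnetic gauge fields get no static mass at this order, and static loops are smaller, of order $\lambda T\sqrt{q_0}$. The model of section \ref{warm} then applies, and (\ref{q0model}) and (\ref{M4}) give
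\be\label{D3mass}
m^2=-\sqrt{q^2-\frac{\pi^2}3\lambda T^4}+\frac{\lambda T^2}4+O\big(q\lambda^{3/4}\big)
\ee
at fixed $T/T_0<1$, up to logarithms in the error. Here $m^2$ is the static mass, that is, the value of $-\mathbf k^2$ at which the inverse propagator vanishes for $\omega=0$.

\subsection{The transition temperature at any coupling}\label{exact}

To describe $T>T_0$, pin the ends of the branes at $\phi(\pm L)=\pm qL$ and take $L$ large. We consider configurations in which each stack stays together and the stacks have not reconnected. Let them coincide over a fraction $\eta$ of their length, so that the slope elsewhere is $q/(1-\eta)$.

The coincident segment is an ordinary $SU(N)$ plasma. Far from it $|\phi|$ is large, and the theory reduces to $SU(N_1)\times SU(N_2)\times U(1)$. We use two standard facts. The kinetic term of $\phi$ on the Coulomb branch is not renormalized \cite{Seiberg}, and the free energy of an interface is not extensive in $L$. Relative to widely separated parallel stacks,
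\be\label{Feta}
\lim_{L\to\infty}\frac F{2L}=\frac\nu\lambda\,\frac{q^2}{1-\eta}-\eta\,\Delta P,
\ee
where
\be
\Delta P=P_{SU(N)}-P_{SU(N_1)}-P_{SU(N_2)}-P_{U(1)}
\ee
is built from the full pressures at the same $g$ and $T$. Define $q_c(T)$ by $\nu q_c^2=\lambda\Delta P$. The function (\ref{Feta}) is convex in $\eta$, and its minimum on $0\le\eta<1$ is at
\be\label{zip}
\eta=\Big(1-\frac q{q_c}\Big)_+,\qquad\frac F{2L}=\frac\nu\lambda\Big[q^2-(q_c-q)_+^2\Big],
\ee
with $y_+=\max(y,0)$. A zipped segment appears when $q_c=q$, which is equation (\ref{mainTc}). Its length grows continuously from zero. Outside it the slope is $q_c$, which expresses the equality of the stress $T_{xx}$ on the two sides of the junction.

At weak coupling $\Delta P=\nu c_pT^{p+1}$. Thus $T_c=T_0$ at leading order, and the segment appears just where the tachyon mass (\ref{mass}) vanishes. Corrections to $T_c$ require only the pressure of a homogeneous plasma.

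\paragraph{Two $D1$-branes.} The first correction comes from the static modes of the $SU(2)$ plasma. They form a bosonic quantum mechanics of nine matrices, with $x$ as Euclidean time \cite{AMMW}. Its ground state energy is $\mathcal E\,(g^2T)^{1/3}$, where $\mathcal E$ is the lowest eigenvalue of
\be\label{Hmat}
H=-\tfrac12\sum_{I=1}^9\nabla_I^2+\tfrac14\sum_{I,J}|\vec Y_I\times\vec Y_J|^2,\qquad \vec Y_I\in\mathbb R^3 .
\ee
Appendix \ref{bounds} shows that $16.7\le\mathcal E\le20.25$. The non-static modes give the matrices a mass-squared of order $g^2$, which enters at the following order. Therefore
\be
\Delta P=4\pi T^2-\mathcal E\,g^{2/3}T^{4/3}+O(g^{4/3}T^{2/3}),
\ee
and
\be\label{D1Tc}
T_c=T_0\Big[1+\frac{\mathcal E}{8\pi}\Big(\frac g{T_0}\Big)^{2/3}+O\big((g/T_0)^{4/3}\big)\Big],\qquad T_0=\frac q{\sqrt{8\pi}\,g}.
\ee
For $g^2=0.01$ and $q=0.1,\,0.2,\,0.3$, the values reported in \cite{CSS} are $3.34$, $9.48$ and $16.73$. Formula (\ref{D1Tc}) gives $T_0=0.20$, $0.40$ and $0.60$, with first corrections of at most about $50\%$, $32\%$ and $25\%$. At these couplings our numbers are only rough, but they lie an order of magnitude lower.

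\paragraph{$D3$-branes.} Here $P_{SU(N)}=\frac{\pi^2}6(N^2-1)T^4\,\Pi(g^2N)$ and $P_{U(1)}=\frac{\pi^2}6T^4$. At weak coupling \cite{weak,DST},
\be
\Pi(\lambda)=1-\frac{3\lambda}{2\pi^2}+\frac{3+\sqrt2}{\pi^3}\lambda^{3/2}+O(\lambda^2\ln\lambda).
\ee
For two branes $\Delta P=\frac{\pi^2}6T^4(3\Pi-1)$, so
\be
T_c=\Big(\frac{3q^2}{\pi^2\lambda}\Big)^{1/4}\Big[1+\frac{9\lambda}{16\pi^2}-\frac{3(3+\sqrt2)}{8\pi^3}\lambda^{3/2}+O(\lambda^2\ln\lambda)\Big].
\ee
For large stacks at strong coupling, AdS/CFT gives $\Pi=3/4$ \cite{GKT}. Then $\Delta P=\frac{\pi^2}4\nu T^4$ and
\be\label{strong}
T_c=\Big(\frac{4q^2}{\pi^2\lambda}\Big)^{1/4}.
\ee

Equation (\ref{strong}) can be checked independently for $N_2=1$. The single brane is then a probe at radius $r(x)=2\pi\alpha'\phi(x)$ in the black three-brane geometry. Its Born-Infeld and Wess-Zumino terms give
\be
\mathcal L\propto r^4\Big[\sqrt{f+R^4r'^2/r^4}-1\Big],\qquad f=1-\frac{r_h^4}{r^4},
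\ee
with $R^4=\lambda\alpha'^2$ and $r_h=\pi R^2T$. The conserved quantity is
\be
I=r^4\Big[\frac f{\sqrt{f+R^4r'^2/r^4}}-1\Big].
\ee
At infinity $I=-\frac12(r_h^4+R^4r'^2)$. A brane that joins the plasma reaches the horizon, where $I=-r_h^4$. This forces the asymptotic slope $r'=r_h^2/R^2$, and the straight line with this slope is an exact solution. In field theory units the slope is $q_c=\frac\pi2\sqrt\lambda\,T^2$, in agreement with (\ref{strong}).

\subsection{The effective potential}\label{potential}

It remains to see whether the zipped state is stable against reconnection. We take $SU(2)$ and work at leading order in the coupling. The free energy is then (\ref{model}), with $v$ given by (\ref{v}). The tachyon condensate opens a gap between the branes \cite{HN}, so we use the gauge invariant order parameter $\rho=\min_x|\Phi(x)|$.

Let $\mathcal F(\rho)$ be the least free energy at given $\rho$, with $|\Phi(\pm L)|=qL$. Put $q_\rho^2=-\lambda v(\rho)$, so that $q_\rho$ decreases from $q_c$ to zero as $\rho$ grows. We claim that
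\be\label{Veff}
\lambda\mathcal F(\rho)=\max_{\kappa\ge q_\rho}\Big[\,4\int_\rho^{qL}dr\,\sqrt{\kappa^2+\lambda v(r)}-2L\kappa^2\Big].
\ee

To see this, let $r=|\Phi|$. Then $(D_x\Phi)^2\ge r'^2$, with equality when $A_x$ parallel transports the direction of $\Phi$. For any $\kappa\ge q_\rho$,
\be
r'^2+\lambda v+\kappa^2\ge2|r'|\sqrt{\kappa^2+\lambda v}.
\ee
Since $r$ runs from $qL$ down to $\rho$ and back, integration shows that the bracket in (\ref{Veff}) is a lower bound for each $\kappa$. The bound is attained when $|r'|=\sqrt{\kappa^2+\lambda v}$. Such a profile has half-length $\int_\rho^{qL}dr/\sqrt{\kappa^2+\lambda v}$, which decreases to zero as $\kappa$ grows. We choose $\kappa$ so that it equals $L$. If it is less than $L$ even at $\kappa=q_\rho$, we take that value and insert a flat piece at $r=\rho$. This proves (\ref{Veff}).

Now $|\sqrt{\kappa^2+\lambda v}-\kappa|\le\sqrt{-\lambda v}$, and the right side is integrable. Hence, uniformly in $\rho$,
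\be\label{Vext}
\frac{\lambda\mathcal F(\rho)}{2L}=\tilde q^{\,2}-(q_\rho-\tilde q)_+^2+O(1/L),\qquad\tilde q=q-\frac\rho L .
\ee
At $\rho=0$ this reproduces (\ref{zip}). At $\rho=qL$ it vanishes, and this is the fully reconnected state. There are three regimes.

\begin{enumerate}
\item For $T<T_c$ and fixed $\rho$, the maximum in (\ref{Veff}) is at $\kappa=q+O(1/L)$. As $L\to\infty$,
\be
\mathcal F(\rho)-\mathcal F(0)=-\frac4\lambda\int_0^\rho dr\,\sqrt{q^2+\lambda v(r)} .
\ee
There is no barrier, and the branes reconnect. The slope at $\rho=0$ is $-4q_0/\lambda$, which vanishes at $T_c$.

\item For $T>T_c$, the potential (\ref{Vext}) rises from $\rho=0$ until $q_\rho=q$ and then falls. Every path to the reconnected state must cross a barrier
\be
\Delta\mathcal F=\frac{2L}\lambda\,(q_c-q)^2,
\ee
which grows with the length of the branes. The zipped state is thus at least metastable.

\item The zipped state has $\lambda\mathcal F/2L=q_c(2q-q_c)$. It lies below the reconnected state once $q_c>2q$, that is, above
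\be
T_1=4^{1/(p+1)}\,T_c .
\ee
\end{enumerate}

With pinned ends, the equilibrium transition between the condensed and normal phases is therefore of first order and occurs at $T_1$. The temperature $T_c$ at which the tachyon disappears is its spinodal point. For $D1$-branes $T_1=2T_c$.

\section{Discussion and Outlook}

We have found the thermal tachyon mass on intersecting $Dp$-branes in closed form, for $p=1,2,3$ and stacks of any size. The result changes the dependence of the transition temperature on both the angle and the coupling. It also changes the nature of the stable phase. Heating reduces the crossing angle to zero, after which the branes stay together along a segment of non-abelian plasma. The leading correction to the mass-squared grows as $T^{p+1}/q$, faster than the $T^{p-1}$ anticipated in \cite{CSS}. Since the transition is fixed by a difference of pressures, it can be located at strong coupling as well.

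We have not determined the tachyon mass inside the narrow window where $\delta\gtrsim1$, although (\ref{mainTc}) still locates the transition there. The effective potential was obtained only at weak coupling, and the value of $T_1$ depends on the ends being pinned. We have also stayed in flat space. In the model of \cite{KRSSS} the branes are curved and carry electric flux. The balance of stresses at a junction is local, so we expect an analogue of (\ref{mainTc}) to hold there, but it remains to be derived.

\appendix

\section{Matsubara sums}\label{mats}

The bosonic and fermionic frequencies are the even and odd multiples of $\pi T$. Using Poisson summation,
\be\label{Theta}
\Theta=T\sum_{j\in\mathbb Z}(-1)^je^{-\sigma\pi^2T^2j^2}=\frac4{\sqrt{4\pi\sigma}}\sum_{n=1,3,\dots}e^{-n^2/4\sigma T^2}.
\ee
The first form is an alternating series and gives $\Theta\le T$. The second gives $\Theta>0$. Bounding the terms of $\theta_B$ with $\omega\ne0$ by an integral gives the other inequality in (\ref{thetabounds}).

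Inserting the second form of (\ref{Theta}) in (\ref{v}) at $\phi=0$ gives
\be
c_p=\frac{32\,\Gamma\big(\frac{p+1}2\big)}{\pi^{(p+1)/2}}\,\big(1-2^{-p-1}\big)\,\zeta(p+1).
\ee
For the behaviour near the origin we use
\be
v'(\phi)=16\,\phi\int d\sigma\,(4\pi\sigma)^{-p/2}\,\Theta\,e^{-\sigma\phi^2}.
\ee
For $p=1,2$ and small $\phi>0$ the integral is dominated by $\sigma\gg T^{-2}$, where $\Theta\simeq T$. This gives $v'\simeq8T$ and $v'\simeq(4T/\pi)\phi\ln(T^2/\phi^2)$ respectively. For $p=3$ it converges at $\phi=0$, and (\ref{Theta}) gives $v'\simeq2T^2\phi$. These are the expressions (\ref{vsmall}).

\section{Bounds on the matrix ground state energy}\label{bounds}

Take a Gaussian trial state for (\ref{Hmat}), with variance $w$ for each of the 27 components. Its energy is $27/(8w)+108w^2$. At $w=1/4$ this gives $\mathcal E\le81/4$.

For the lower bound we use the zero-point energy argument of Simon \cite{Simon}. Write
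\be
H=-\tfrac14\sum_J\nabla_J^2+\sum_{I\ne J}\Big[-\tfrac1{32}\nabla_I^2+\tfrac14|\vec Y_I\times\vec Y_J|^2\Big].
\ee
At fixed $\vec Y_J$, each bracket contains two harmonic oscillators and is bounded below by $|\vec Y_J|/\sqrt{32}$. Hence
\be
H\ge\sum_J\Big(-\tfrac14\nabla_J^2+\sqrt2\,|\vec Y_J|\Big).
\ee
Each term has lowest eigenvalue $2^{-1/3}a_1$, where $-a_1=-2.338\ldots$ is the first zero of the Airy function. So $\mathcal E\ge9\cdot2^{-1/3}a_1>16.7$.

\end{document}
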